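\documentclass{amsart}
\usepackage{hyperref}
\usepackage{tikz}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newcommand\cutrk{\operatorname{cutrk}}
\newcommand\pivot{\wedge}

\begin{document}
\title[A short proof of a theorem of Kwon and Oum]{A Short Proof that Graphs of Rank-width $k$ are Pivot-minors of Graphs of Tree-width at most $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kwon and Oum that a graph with $n\ge3$ vertices and rank-width at most $k$ is a pivot-minor of a graph with tree-width at most $2k$ and at most $(2k+1)n-6k$ vertices. The proof consists of one lemma about a single cut, followed by an induction, and uses no determinants. The same lemma gives their theorem on linear rank-width and path-width. We also show that, in the theorem on tree-width, $7n$ vertices suffice for every~$k$.
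\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rank-width, defined by Oum and Seymour~\cite{OS06}, is small when a graph can be taken apart recursively along cuts whose adjacency matrices have small rank. Oum proved that tree-width $k$ forces rank-width at most $k+1$~\cite{Oum08}, and that rank-width is monotone under pivot-minors~\cite{Oum05}. So all pivot-minors of graphs of small tree-width have small rank-width. Kwon and Oum~\cite{KO14} proved the converse, together with a version for linear rank-width.

We give a simpler proof of both of their theorems, with the same bounds on the width and on the number of vertices. By counting the steps of this proof, we also obtain a bound on the number of vertices that does not depend on $k$. The three statements are listed in Table~\ref{table}.

\begin{table}[ht]
\begin{tabular}{|l|l|c|l|}
\hline
$G$ & $H$ & $\abs{V(H)}$ at most & \\
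\hline
rank-width $\le k$ & tree-width $\le 2k$ & $(2k+1)n-6k$ & Theorem~\ref{thm:tree}\\
linear rank-width $\le k$ & path-width $\le k+1$ & $(2k+1)n-6k$ & Theorem~\ref{thm:path}\\
rank-width $\le k$ & tree-width $\le 2k$ & $7n$ & Theorem~\ref{thm:linear}\\
\hline
\end{tabular}
\medskip
\caption{In each row, every such graph $G$ on $n\ge 3$ vertices is a pivot-minor of some such graph $H$.}
\label{table}
\end{table}

The only earlier proof known to us is the original one. It chooses compatible bases for all cuts of a rank-decomposition and builds the whole graph $H$, called a rank-expansion, at once. To recover $G$, it shows that a large principal submatrix is nonsingular, expresses each adjacency as a determinant by Tucker's theorem, restricts that determinant to a path of the tree, and evaluates it as a product of coefficient matrices. Further arguments bound the tree-width and treat disconnected graphs.

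We work with one cut at a time. We find a set $X$ with $k<\abs X\le 2k$ and cut-rank at most $k$, replace it by at most $k$ vertices, and apply induction. Putting $X$ back attaches one path of bags to the tree-decomposition. The new pivots are performed last, when each of them merely complements the edges between two disjoint sets. Hence no matrix has to be inverted or multiplied, the bases need not be compatible, and connectivity plays no role.

The ingredients have precedents. Using two adjacent vertices for each basis row, and exchanging the vertices of a bag one at a time, are ideas of Kwon and Oum~\cite{KO14}. For a cut of rank $1$, the two vertices are the markers in Cunningham's split decomposition~\cite{Cunningham82}. Hlin\v{e}n\'y, Kwon, Obdr\v{z}\'alek, and Ordyniak~\cite{HKOO16} proved analogues for tree-depth by an induction in which, as here, only added vertices are pivoted. Kumabe, Mori, and Yoshimura~\cite{KMY24} used induction on small sets with dependent rows to prepare graph states of small rank-width. Repeatedly replacing a block of a matrix by some of its rows is known in numerical analysis as recursive skeletonization; see Ho and Greengard~\cite{HG12}.

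Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} contains the whole proof of the two theorems of Kwon and Oum. The bound $7n$ is derived in Section~\ref{sec:size}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $N(v)$ for the set of neighbors of a vertex $v$, and $G[X]$ for the subgraph of $G$ induced on $X$. The adjacency matrix $A(G)$ is taken over the binary field, and $A(G)[X,Y]$ is its submatrix with rows $X$ and columns~$Y$.

\subsection*{Pivot-minors and expansions.}
Let $pq$ be an edge of $G$. Among the other vertices, consider three classes: those adjacent to $p$ but not $q$, those adjacent to $q$ but not $p$, and those adjacent to both. \emph{Pivoting} $pq$ complements the adjacency of every two vertices in different classes and exchanges the names of $p$ and $q$. The result is denoted by $G\pivot pq$. (This agrees with the definition by three local complementations~\cite{Oum05}.) The \emph{pivot-minors} of $G$ are the graphs obtainable from $G$ by pivoting edges and deleting vertices.

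To \emph{eliminate} an edge is to pivot it and then delete both of its ends. We call $H$ an \emph{expansion} of $G$ if a possibly empty sequence of eliminations turns $H$ into $G$. Then $G$ is a pivot-minor of $H$. The \emph{excess} of the expansion is $\abs{V(H)}-\abs{V(G)}$.

\subsection*{Rank-width and linear rank-width.}
The \emph{cut-rank} $\cutrk_G(X)$ of a set $X\subseteq V(G)$ is the rank of $A(G)[X,V(G)\setminus X]$. A set and its complement have the same cut-rank. A graph $G$ has \emph{rank-width} at most $k$ if there is a tree with leaf set $V(G)$ and all other nodes of degree $3$, such that the set of leaves on either side of any edge has cut-rank at most $k$. A graph with at most one vertex has rank-width $0$.

A graph has \emph{linear rank-width} at most $k$ if its vertices can be ordered so that every initial segment has cut-rank at most $k$. This amounts to requiring the tree above to be a caterpillar.

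\subsection*{Tree-width and path-width.}
A \emph{tree-decomposition} of $H$ assigns a subset of $V(H)$, called a \emph{bag}, to each node of a tree, so that the ends of each edge lie in a common bag, and the bags containing any given vertex form a nonempty subtree. It is a \emph{path-decomposition} if the tree is a path. Its \emph{width} is one less than the size of a largest bag. The \emph{tree-width} and \emph{path-width} of $H$ are the least widths of decompositions of these two kinds.

\section{Compressions and pivot-minors of graphs with small tree-width}\label{sec:main}

We prove the following two theorems.

\begin{THM}[Kwon and Oum~\cite{KO14}]\label{thm:tree}
For each integer $k\ge0$, every graph with $n\ge3$ vertices and rank-width at most $k$ is a pivot-minor of a graph with tree-width at most $2k$ and at most $(2k+1)n-6k$ vertices.
\end{THM}

\begin{THM}[Kwon and Oum~\cite{KO14}]\label{thm:path}
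For each integer $k\ge0$, every graph with $n\ge3$ vertices and linear rank-width at most $k$ is a pivot-minor of a graph with path-width at most $k+1$ and at most $(2k+1)n-6k$ vertices.
\end{THM}

\subsection{Compression of one side of a cut.}
Let $X\subseteq V(G)$, $Y=V(G)\setminus X$, and $r=\cutrk_G(X)$. Choose $U=\{u_1,\ldots,u_r\}\subseteq X$ whose rows form a basis of the row space of $A(G)[X,Y]$, and let $N_i=N(u_i)\cap Y$. The \emph{compression} $G_X$ is obtained from $G[Y]$ by adding a set $Q=\{q_1,\ldots,q_r\}$ of new vertices, where $q_i$ has neighborhood exactly $N_i$. Then
\begin{equation}\label{eq:rank}
\cutrk_{G_X}(Z)\le\cutrk_G(Z)\qquad\text{for all }Z\subseteq Y,
\end{equation}
because the matrix of the cut in $G_X$ is that of the cut in $G$ with the columns of $X\setminus U$ deleted.

Our lemma undoes a compression; see Figure~\ref{fig:cut}.

\begin{LEM}\label{lem:cut}
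Let $H'$ be an expansion of $G_X$ of excess $m$, with a tree-decomposition in which some bag $B$ contains $Q$. Then $G$ has an expansion $H$ of excess $m+2r$, with a tree-decomposition obtained from the given one by attaching a path of new bags at $B$. Each new bag has at most $\abs X+1$ vertices, and the last one is $X$.
\end{LEM}

\begin{proof}
Write each row of $A(G)[X,Y]$ as a sum of basis rows, and let $S_i$ be the set of vertices of $X$ whose sum uses the row of $u_i$. Then $S_i\cap U=\{u_i\}$, and for $x\in X$ and $y\in Y$,
\begin{equation}\label{eq:parity}
xy\in E(G)\iff (x,y)\in S_i\times N_i\text{ for an odd number of indices }i.
\end{equation}
Form $H$ from the disjoint union of $H'$ and $G[X]$ by adding a set $P=\{p_1,\ldots,p_r\}$ of new vertices, where $p_i$ has neighborhood $S_i\cup\{q_i\}$. It has $\abs{V(G)}+m+2r$ vertices.

Perform in $H$ the eliminations that turn $H'$ into $G_X$. At each step, the two ends of the edge are not in $Q$, so they have no neighbors in $X\cup P$. The step therefore acts as it does in $H'$, and changes no adjacency involving $X\cup P$. We are left with $G[X]$ and $G[Y]$, with no edges between them, and the vertices $p_i$ and $q_i$, with
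\[
N(p_i)=S_i\cup\{q_i\}\qquad\text{and}\qquad N(q_i)=N_i\cup\{p_i\}.
\]
Now eliminate $p_1q_1,\ldots,p_rq_r$. Eliminating $p_iq_i$ complements the pairs in $S_i\times N_i$ and no other pair of remaining vertices. By \eqref{eq:parity}, the result is $G$.

The first new bag is $Q\cup(X\setminus U)$, which has $\abs X$ vertices. For $i=1,\ldots,r$ in turn, create four more bags by the successive changes
\[
\text{add }p_i,\qquad\text{remove }q_i,\qquad\text{add }u_i,\qquad\text{remove }p_i.
\]
All these bags have at most $\abs X+1$ vertices. The last one is $X$, and it covers the edges of $G[X]$. The vertex $p_i$ shares a bag with $q_i$, with $u_i$, and with every vertex of $X\setminus U$, hence with each of its neighbors. Finally, the new bags containing any given vertex are consecutive, and the only vertices of $H'$ that occur in them are those of $Q$, which lie both in $B$ and in the first new bag. So we have a tree-decomposition of~$H$.
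\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8,v/.style={circle,fill,inner sep=1.4pt}]
\node[v,label=left:$u_1$] (a) at (0,2) {};
\node[v,label=left:$x$] (b) at (0,1) {};
\node[v,label=left:$u_2$] (c) at (0,0) {};
\node[v] (d) at (2,2) {};
\node[v] (e) at (2,1) {};
\node[v] (f) at (2,0) {};
\draw (d)--(a)--(e)--(c)--(f)--(b)--(d);
\draw (a)--(b);
\node at (0,-0.7) {$X$};
\node at (2,-0.7) {$Y$};
\node[v,label=left:$u_1$] (A) at (5.5,2) {};
\node[v,label=left:$x$] (B) at (5.5,1) {};
\node[v,label=left:$u_2$] (C) at (5.5,0) {};
\node[v,label=above:$p_1$] (p1) at (7,1.5) {};
\node[v,label=below:$p_2$] (p2) at (7,0.5) {};
\node[v,label=above:$q_1$] (q1) at (8.5,1.5) {};
\node[v,label=below:$q_2$] (q2) at (8.5,0.5) {};
\node[v] (D) at (10,2) {};
\node[v] (E) at (10,1) {};
\node[v] (F) at (10,0) {};
\draw (B)--(A)--(p1)--(B)--(p2)--(C);
\draw (D)--(q1)--(E)--(q2)--(F);
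\draw[very thick] (p1)--(q1);
\draw[very thick] (p2)--(q2);
\node at (5.5,-0.7) {$X$};
\node at (10,-0.7) {$Y$};
\end{tikzpicture}
\caption{A graph $G$ with a cut of rank $2$, and the graph $H$ of Lemma~\ref{lem:cut} when $H'=G_X$. Eliminating the two thick edges gives~$G$.}
\label{fig:cut}
\end{figure}

\subsection{Repeated compression gives small tree-width.}
For the induction we let a leaf carry several vertices, as is common in algorithms for rank-width (see, for example,~\cite{KS24}). A \emph{$k$-layout} of $G$ is a rooted tree $T$ in which each node has two children or none, together with a partition of $V(G)$ into possibly empty \emph{parts}, one at each leaf, such that
\begin{enumerate}
\item each part has at most $2k$ vertices, and
\item for each node, the union of the parts at or below it has cut-rank at most $k$.
\end{enumerate}

\begin{PROP}\label{prop:tree}
An $n$-vertex graph $G$ with a $k$-layout has an expansion of excess at most $2k\max(0,n-2k-1)$, with a tree-decomposition of width at most $2k$ in which each part is contained in a bag.
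\end{PROP}

\begin{proof}
We use induction on $n+\abs{V(T)}$. If $n\le 2k+1$, take $G$ itself with a single bag. Otherwise $T$ has more than one leaf, so some two leaves have the same parent. Let their parts be $X$ and $X'$, where $\abs X\ge\abs{X'}$.

If $\abs X+\abs{X'}\le 2k$, then \emph{merge} them: delete the two leaves and give their parent the part $X\cup X'$. The induction hypothesis for this $k$-layout gives the result.

Otherwise $\abs X>k\ge\cutrk_G(X)$, so $G_X$ has fewer vertices than $G$. Each cut in condition~(2) has a side disjoint from $X$. So by inequality~\eqref{eq:rank}, replacing the part $X$ by $Q$ gives a $k$-layout of $G_X$. Apply the induction hypothesis to it, and then apply Lemma~\ref{lem:cut} at a bag containing $Q$. The new bags have at most $2k+1$ vertices, one of them is $X$, and the other parts remain in their old bags. The excess is at most $2k(n-2k-2)+2k=2k(n-2k-1)$.
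\end{proof}

\begin{PROP}\label{prop:path}
Let $v_1,\ldots,v_n$ be an ordering of $V(G)$ whose initial segments have cut-rank at most $k$. Then $G$ has an expansion of excess at most $2k\max(0,n-k-2)$, with a path-decomposition of width at most $k+1$ whose last bag contains every $v_i$ with $i\le k$.
\end{PROP}

\begin{proof}
We use induction on $n$. If $n\le k+2$, take $G$ itself with a single bag. Otherwise let $X=\{v_1,\ldots,v_{k+1}\}$, so that $r=\cutrk_G(X)\le k$, and order the vertices of $G_X$ as $q_1,\ldots,q_r,v_{k+2},\ldots,v_n$. Each initial segment has cut-rank at most $k$: either it lies in $Q$, or \eqref{eq:rank} applies to its complement. By induction, $G_X$ has an expansion with a path-decomposition whose last bag contains $Q$. Lemma~\ref{lem:cut} extends this path by bags of at most $k+2$ vertices, ending with $X$. The excess is at most $2k(n-k-3)+2k=2k(n-k-2)$.
\end{proof}

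\begin{proof}[Proof of Theorems~\ref{thm:tree} and~\ref{thm:path}]
If $k=0$, then the graph has no edges, and we take the graph itself. Let $k\ge1$. For Theorem~\ref{thm:tree}, take a tree witnessing rank-width at most $k$, subdivide an edge, and make the new node the root. This gives a $k$-layout whose parts are single vertices, and we apply Proposition~\ref{prop:tree}. For Theorem~\ref{thm:path}, we apply Proposition~\ref{prop:path}. Since $n$, $2k+1$, and $k+2$ are all at least $3$, in both cases the expansion has at most $n+2k(n-3)=(2k+1)n-6k$ vertices.
\end{proof}

\section{Expansions with at most $7n$ vertices}\label{sec:size}

A rank-expansion spends up to $2k$ vertices on every inner edge of the tree. The proof of Proposition~\ref{prop:tree} spends vertices only when two parts are too large to be merged, which is rare when $k$ is large. This gives the following supplement to Theorem~\ref{thm:tree}.

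\begin{THM}\label{thm:linear}
Every graph with $n$ vertices and rank-width at most $k$ is a pivot-minor of a graph with tree-width at most $2k$ and at most $7n$ vertices.
\end{THM}

\begin{proof}
We may assume that $k\ge1$ and $n\ge3$. Starting from a $k$-layout whose parts are single vertices, the proof of Proposition~\ref{prop:tree} performs a sequence of merges and compressions. Merges add nothing to the excess, and each compression adds at most $2k$. So it suffices to arrange that there are at most $3n/k$ compressions.

Having chosen two sibling leaves, keep choosing them until they are merged, and call these steps a \emph{round}. For the count, we ignore the stopping rule and continue until only one part remains, which can only add compressions. A part is compressed only if it has more than $k$ vertices, and afterwards it has at most $k$. So each of the two parts is compressed at most once in a round.

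Give a part with $s$ vertices the weight $w(s)=s+2\min(s,k)$. The total weight starts at $3n$ and is never negative. It is enough to show that a round with $c$ compressions lowers the total by at least $ck$. Let $a\ge b$ be the sizes of the two parts at the start of the round.

If $c=0$, this follows from $w(a+b)\le w(a)+w(b)$. If $c=1$, then $a>k$ and $a+b>2k$, so $a+\min(b,k)>2k$. The merged part has at most $k+b$ vertices, so the total drops by at least
\[
w(a)+w(b)-w(k+b)=a+2\min(b,k)-k>k.
\]
If $c=2$, then $a,b>k$, so the two parts start with total weight more than $6k$, while the merged part has weight at most $w(2k)=4k$.
\end{proof}

\end{document}
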